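# Sharp convergence rates for the $p$-eikonal equation on random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calder and Ettehad proved that the solution of the $p$-eikonal equation on a random geometric graph, with $n$ vertices and bandwidth $\varepsilon$, converges to a weighted geodesic distance. With $N=n\varepsilon^d$, their error bound is $\sqrt\varepsilon+\sqrt{(\log n)/N}+\varepsilon N^{1/p}$, and they expected the term $\sqrt\varepsilon$ to be optimal. Under the same hypotheses we prove the bound $\varepsilon^{2/3}+(\log n)/N+\varepsilon N^{1/p}$, uniformly over all sets of labelled vertices. Examples in every dimension $d\ge2$ show that none of the three terms can be improved in general, apart from the logarithm.

## 1. Setting and results

Let $d\ge1$ and $p\ge1$. Let $\Omega\subset\mathbb R^d$ be bounded, open and connected, with $C^{1,1}$ boundary. Let $\rho,f$ be positive Lipschitz functions on $\overline\Omega$, and let $\mathcal X=\{X_1,\dots,X_n\}$, $n\ge2$, be an i.i.d. sample with density $\rho$. Let $\eta:[0,\infty)\to[0,\infty)$ be Lipschitz and nonincreasing, with $\eta(0)>0$ and $\eta(1)=0$. Put
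$$\Phi(s)=s_+^p,\qquad \sigma_p=\int\eta(|y|)\Phi(y_1)\,dy,\qquad J(y)=\frac{\eta(|y|)}{\sigma_p},\qquad N=n\varepsilon^d .$$
This $\sigma_p$ is the constant used in the consistency proof of [CE, §4.1]; its displayed definition in the arXiv version has a misprint. Define
$$\mathcal Au(x)=\frac1N\sum_{y\in\mathcal X}J\Big(\frac{x-y}\varepsilon\Big)\,\Phi\Big(\frac{u(x)-u(y)}\varepsilon\Big).$$
If the graph with these weights is connected and $\emptyset\ne\Gamma\subset\mathcal X$, the *$p$-eikonal equation*
$$\mathcal Au=f\ \text{ on }\mathcal X\setminus\Gamma,\qquad u=0\ \text{ on }\Gamma$$
has a unique solution $u_\Gamma$, and $u_\Gamma\ge0$ [CE, §2.3]. Set $g=(f/\rho)^{1/p}$. Let $d_g(x,y)$ be the infimum of $\int_\gamma g\,ds$ over curves $\gamma$ in $\overline\Omega$ from $x$ to $y$. Constants $C,c>0$ depend only on $\Omega,\rho,f,\eta,p$.

### Previous results

Calder and Ettehad [CE, Theorems 4.1 and 4.2] take $\eta$ smooth and $\Gamma$ a fixed distance away from $\partial\Omega$. For small $\varepsilon$ and $0<\lambda\le1$, they show that
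$$-C(\sqrt\varepsilon+\lambda)\le u_\Gamma-d_g(\cdot,\Gamma)\le C\big(\sqrt\varepsilon+\lambda+\varepsilon N^{1/p}\big)\tag{1.1}$$
with probability at least $1-5n^2e^{-cN\lambda^2}$. They expect the rate $\sqrt\varepsilon$ to be optimal [CE, Remark 4.5]. To my knowledge, (1.1) is the best known bound for this equation.

Other rates concern different equations. Shortest-path distances and max-type graph operators are treated in [BCR, FFNZ]. For vanishing viscosity, [CD, CG] obtain the rate $\varepsilon|\log\varepsilon|$ under uniform convexity and regularity assumptions, and [HT] treats state constraints. These results do not apply to $\mathcal A$.

### New results

Fix $r>0$ with $\eta(3r)>0$, and let
$$m(\Gamma)=\min_{y\in\Gamma}\#\big(\Gamma\cap B(y,r\varepsilon)\big)\ge1 .$$

**Theorem 1.** *Let $\varepsilon\le c$, $0<\lambda\le1$ and $N\lambda^2\ge C\log n$. With probability at least $1-e^{-cN\lambda^2}$, the graph is connected and, simultaneously for all nonempty $\Gamma\subset\mathcal X$,*
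$$-C\big(\varepsilon^{2/3}+\lambda^2\big)\le u_\Gamma-d_g(\cdot,\Gamma)\le C\Big(\varepsilon^{2/3}+\lambda^2+\varepsilon\big(N/m(\Gamma)\big)^{1/p}\Big)\quad\text{on }\mathcal X .$$

Thus $\sqrt\varepsilon$ becomes $\varepsilon^{2/3}$ and the sampling error is squared. The labelled set may depend on the sample and may approach $\partial\Omega$.

**Theorem 2 (sharpness).** *Let $d\ge2$, let $\Omega$ be the ball of volume one centred at $0$, and let $\rho=1$. Let $I$ be the segment from $0$ to $e_1/2$, and let $g=1+\operatorname{dist}(\cdot,I)$. Put $E_\Gamma=\max_{\mathcal X}(u_\Gamma-d_g(\cdot,\Gamma))$. For $\varepsilon\le c$ and $n\ge C$, each of the following holds with probability at least $1-1/n$, for all nonempty $\Gamma\subset\mathcal X\cap B(0,\varepsilon)$.*

*(a) For all $p$ and $\eta$: if $N\ge C\varepsilon^{-2/3}\log n$, then $E_\Gamma\ge c\,\varepsilon^{2/3}$.*

*(b) For each $p\ge3$ and a suitable fixed smooth $\eta$: if $(\log n)^C\le N\le\varepsilon^{-3/4}$, then $E_\Gamma\ge c/N$.*

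*(c) For all $p$ and $\eta$: if $N\ge C\log n$, then $E_\Gamma\ge c\,\varepsilon(N/\#\Gamma)^{1/p}-C\varepsilon$.*

The last term of Theorem 1 is easily removed. *Thicken* $\Gamma$ by adding all vertices within $r\varepsilon/2$ of it. This changes $d_g(\cdot,\Gamma)$ by $O(\varepsilon)$ and, by (2.3) below, gives $m(\Gamma)\ge cN$. The restriction $n\varepsilon^{d+p}\ll1$ of [CE] then disappears. Optimizing over $\varepsilon$ gives the following rates, up to logarithms.

| | From (1.1) | Theorem 1, any $\Gamma$ | Theorem 1, thickened $\Gamma$ |
|---|---|---|---|
| $p=1$ | $n^{-1/(3d+2)}$ | $n^{-1/(2d+1)}$ | $n^{-2/(3d+2)}$ |
| $p\ge2$ | $n^{-1/(2d+2)}$ | $n^{-2/(3d+2)}$ | $n^{-2/(3d+2)}$ |

More precisely, $\varepsilon=\theta_n^{3/2}$ gives the rate $\theta_n=((\log n)/n)^{2/(3d+2)}$ in the last column. In the example of Theorem 2(b), no bandwidth $\varepsilon\le c$ with $N\ge(\log n)^C$ does better than $c\,\theta_n/\log n$. Indeed, either (a) applies and $\varepsilon^{2/3}\ge\theta_n$, or (b) applies and $N\le C(\log n)/\theta_n$.

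I do not determine whether the logarithm is necessary, and the lower bound $c/N$ is proved only in the case stated in (b).

### Method

We add to each test function a random corrector that cancels the sampling noise to first order. This follows the perturbed test function method of Evans [E], with discounted correctors as in [CI]. For correctors of graph Laplacians, see [AV]. We then build barriers at scale
$$\delta=\varepsilon^{2/3}$$
whose second-derivative errors are absorbed by the strict convexity of $|q|^2$. The lower barrier refines Krylov's mollification of subsolutions [K]. The upper barrier is a moving logarithmic well, similar to the boundary barriers of Lasry and Lions [LL].

## 2. Preliminaries

### Comparison

Write $\mathcal Hu=(\mathcal Au/\rho)^{1/p}$, so that the equation reads $\mathcal Hu=g$. If $u-v$ is maximal at $x$, then $\mathcal Hv(x)\le\mathcal Hu(x)$. Hence
$$\mathcal Hv\le g\ \text{ on }\mathcal X\quad\Longrightarrow\quad v\le u_\Gamma+\max_\Gamma v,\tag{2.1}$$
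because for $0<\theta<1$ the function $\theta v-u_\Gamma$ cannot be maximal outside $\Gamma$.

### Geometry

We use the following standard properties of $C^{1,1}$ domains.

- Any $x,y\in\overline\Omega$ are joined in $\overline\Omega$ by a curve of length at most $C|x-y|$.
- For $t\le t_0$, the nearest-point projection $\Pi$ onto $\overline\Omega$ is $(1+Ct)$-Lipschitz on $\{\operatorname{dist}(\cdot,\Omega)\le t\}$ [F, Theorem 4.8].
- There is a Lipschitz field $\mathbf n$ with $B(x+t\mathbf n(x),t)\subset\Omega$ for $x\in\overline\Omega$ and $0<t\le t_0$. It is a cutoff of the gradient of the signed distance.

**Lemma 3.** *Any two points of $\overline\Omega$ are joined by a $d_g$-minimizing curve $\gamma:[0,S]\to\overline\Omega$ with $|\gamma'|=1$, $S\le C$ and $\operatorname{Lip}(\gamma')\le C$.*

*Proof.* Extend $g$ to a Lipschitz function on $\mathbb R^d$ with the same bounds, and put $G=g+A\operatorname{dist}(\cdot,\Omega)$. Consider a curve $\gamma$ joining the two points. If it reaches distance $t_0$ from $\Omega$, its $G$-length is at least $At_0^2/2$. Otherwise
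$$g(\Pi\gamma)\,|(\Pi\gamma)'|\le\big(g(\gamma)+C\operatorname{dist}(\gamma,\Omega)\big)|\gamma'|\quad\text{a.e.}$$
So for a large constant $A$, every $G$-minimizer lies in $\overline\Omega$ and is a $d_g$-minimizer.

Mollify $G$ to obtain smooth $G_i\to G$ uniformly, with $G_i\ge\min g$ and $|\nabla G_i|\le C$. Minimizing geodesics of the complete metrics $G_i^2|dx|^2$ have bounded Euclidean length. In Euclidean arclength they satisfy $(G_i\gamma')'=\nabla G_i$, so $|\gamma''|\le C$. By Arzelà–Ascoli, a subsequence converges to a $G$-minimizer with the stated bounds. ∎

### Concentration

Throughout, $\lambda\le1$ and $N\lambda^2\ge1$, so $\varepsilon^{-d}\le n$ and $\lambda^{-2}\le n$. Call an event *likely* if it fails with probability at most $n^Ce^{-cN\lambda^2}$. An intersection of $n^C$ likely events is likely. It suffices to prove that the conclusion of Theorem 1 is likely.

We repeatedly use the following *net argument*. Suppose a random function of a finite-dimensional parameter, ranging over a set of diameter at most $n^C$, is surely $n^C$-Lipschitz. Then a bound that is likely at each parameter is likely to hold at all parameters at once, up to an error $n^{-2}\le\lambda^4$.

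Rescale by $Z_i=X_i/\varepsilon$ and $D=\Omega/\varepsilon$, and define the measures
$$\nu_i=\frac{\delta_{Z_i}}{N\rho(X_i)}-\frac1n\mathbf 1_D\,dz,\qquad \nu=\sum_i\nu_i,\qquad \mathfrak m=dz+\nu .$$
The $\nu_i$ are independent and centred, with total variation at most $C/N$. The measure $\mathfrak m$ is positive: it is the weighted empirical measure on $D$ and Lebesgue measure outside $D$. By Bernstein's inequality, for each deterministic $F$ it is likely that
$$|\nu(F)|\le\lambda\|F\|_2+\lambda^2\|F\|_\infty.\tag{2.2}$$
By Chernoff's bound and a covering, it is likely that
$$\#\big(\mathcal X\cap B(y,r\varepsilon/2)\big)\ge cN\quad(y\in\overline\Omega),\qquad \sum_i|\nu_i|(B(z,1))\le C\quad(z\in\mathbb R^d).\tag{2.3}$$
The first bound implies that the graph is connected.

We also need an inequality for $U$-statistics. Let $H(x,y)$ be bounded, with mean zero under $\rho$ in each variable separately. Let $A_2$ be its $L^2(\rho\otimes\rho)$ norm, and let $A_1$ be the supremum of the $L^2(\rho)$ norms of its sections. Then for $t\ge1$ and a universal $C$,
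$$\mathbb P\Big(\Big|\sum_{i\ne j}H(X_i,X_j)\Big|>C\big(tnA_2+t^{3/2}n^{1/2}A_1+t^2\|H\|_\infty\big)\Big)\le Ce^{-t}.$$
This is [GLZ, Theorem 3.3], with the operator norm bounded by the Hilbert–Schmidt norm, combined with decoupling [DM, Theorem 1].

For a deterministic kernel $h$ on $\mathbb R^d\times\mathbb R^d$, put
$$[h]=\|h\|_\infty+\sup_w\|h(w,\cdot)\|_2+\sup_w\|h(\cdot,w)\|_2 .$$
Take $H(X_i,X_j)=(\nu_i\otimes\nu_j)(h)$. Then $nA_2\le C\|h\|_2/N$, $n^{1/2}A_1\le C[h]/N^{3/2}$ and $\|H\|_\infty\le C[h]/N^2$. Choosing $t=N\lambda^2$, it is likely that
$$\Big|\sum_{i\ne j}(\nu_i\otimes\nu_j)(h)\Big|\le C\big(\lambda^2\|h\|_2+\lambda^3[h]\big).\tag{2.4}$$

## 3. The corrector

For a unit vector $e$, let
$$a_e(y)=J(y)\Phi(e\cdot y),\qquad k_e(y)=J(y)\Phi'(e\cdot y),$$
where $\Phi'=\mathbf 1_{(0,\infty)}$ if $p=1$. Then $\int a_e=1$ and $\int y\,k_e(y)\,dy=pe$, and $\bar k=\int k_e$ does not depend on $e$. Put $\Theta_\tau(b)=\Phi'(b+\tau)-\Phi'(b-\tau)\ge0$. Integrating in the direction $e$ gives, for bounded $\tau\geq0$,
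$$\int J(y)\,\Theta_\tau(e\cdot y)\,dy\le C\tau.\tag{3.1}$$
Since $\Phi'$ is monotone, it follows that $\|k_e-k_{e'}\|_1\le C|e-e'|$.

The linearized operator is $L_eF=\bar kF-k_e*F$. For $0<\mu\le1$ its resolvent
$$(\mu+L_e)^{-1}F=\sum_{i\ge0}(\mu+\bar k)^{-i-1}k_e^{*i}*F$$
has norm at most $1/\mu$ on $L^1$ and on $L^\infty$. Set $K_e=(\mu+L_e)^{-1}a_e$.

**Lemma 4.** *Let $F$ be bounded and supported in the closed unit ball, and let $G=(\mu+L_e)^{-1}F$. Uniformly in $\mu$ and $e$,*
$$\|G\|_\infty\le C\|F\|_\infty,\qquad \sup_{|y|\le1}\|G-G(\cdot-y)\|_2\le C\|F\|_2,\qquad\|\nabla G\|_2\le C\|\nabla F\|_2,\tag{3.2}$$
*the last for $F\in H^1(\mathbb R^d)$. If $d\ge2$, then also*
$$\|K_e\|_2\le C\mu^{-1/4},\qquad\|K_e-K_{e'}\|_2\le C\mu^{-3/4}|e-e'|.\tag{3.3}$$

*Proof.* Let $Y_i$ be the random walk with step density $k_e/\bar k$. The increments of $e\cdot Y_i$ are positive, and their law does not depend on $e$. So the expected number of visits of $e\cdot Y_i$ to any interval of length $2$ is bounded. Hence
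$$\sum_{i\ge0}(k_e/\bar k)^{*i}*|F|\le C\|F\|_\infty,\tag{3.4}$$
which gives the first bound.

The symbol of $\mu+L_e$ is $\ell(\xi)=\mu+\int k_e(y)(1-\exp(-\mathrm i\,\xi\cdot y))\,dy$. Since $k_e\ge c$ on some ball, $\operatorname{Re}\ell\ge\mu+c\min(|\xi|^2,1)$. Also $\operatorname{Im}\ell=p\,e\cdot\xi+O(|\xi|^3)$. Writing $\xi=(\xi_1,\xi')$ with $\xi_1=e\cdot\xi$, we get
$$|\ell|\ge c(\mu+|\xi_1|+|\xi|^2)\ \text{ for }|\xi|\le1,\qquad|\ell|\ge c\ \text{ for }|\xi|\ge1.\tag{3.5}$$
For $d\ge2$, integrating first in $\xi_1$ gives
$$\int_{|\xi|\le1}\frac{|\xi|^2}{|\ell|^2}\le C+C\int_{|\xi'|\le1}\frac{|\xi'|^2\,d\xi'}{\mu+|\xi'|^2}\le C,\qquad \int_{|\xi|\le1}\frac1{|\ell|^2}\le C\int_{|\xi'|\le1}\frac{d\xi'}{\mu+|\xi'|^2}\le C\mu^{-1/2}.$$
The first integral is also bounded for $d=1$. We have $\|\widehat F\|_\infty\le C\|F\|_2$, and $\|F\|_2\le C\|\nabla F\|_2$ for $F\in H^1$. Plancherel's theorem now gives the rest of (3.2) and the first part of (3.3).

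Finally,
$$(\mu+L_e)(K_e-K_{e'})=a_e-a_{e'}+(k_e-k_{e'})*K_{e'}.\tag{3.6}$$
Both $a_e-a_{e'}$ and $k_e-k_{e'}$ have mean zero, support in the unit ball, and $L^1$ norm at most $C|e-e'|$. So their Fourier transforms are bounded by $C|e-e'|\min(|\xi|,1)$. Moreover $\|a_e-a_{e'}\|_2\le C|e-e'|$ and $\min(|\xi|,1)/|\ell|\le C\mu^{-1/2}$. Therefore
$$\|K_e-K_{e'}\|_2\le C\mu^{-1/2}|e-e'|\,(1+\|K_{e'}\|_2),$$
which completes the proof. ∎

Define the corrector $\chi_e=-K_e*\nu$. It satisfies
$$(\mu+L_e)\chi_e=-a_e*\nu\quad\text{on }\mathbb R^d.\tag{3.7}$$
Take $\mu=\lambda^{4/3}$ if $d\ge2$, and $\mu=\lambda^2$ if $d=1$.

**Proposition 5.** *(i) It is likely that, for all unit $e,e'$ and all $z,w$ within distance $1$ of $D$ with $|z-w|\le1$,*
$$|\chi_e(z)|\le C\lambda^2/\mu\le C,\qquad|\chi_e(z)-\chi_e(w)|\le C\lambda,\qquad|\chi_e(z)-\chi_{e'}(z)|\le C(|e-e'|+\lambda^2).$$

*(ii) Fix $z\in D$, a unit vector $e$, and a deterministic function $t$ with $|t|\le\lambda$ on $B(z,1)$. It is likely that*
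$$\int J(z-w)\,\Phi\big(e\cdot(z-w)+\chi_e(z)-\chi_e(w)+t(w)\big)\,\mathfrak m(dw)=1+\int k_e(z-w)t(w)\,dw+O(\lambda^2).\tag{3.8}$$
*For $t=0$, it is likely that this holds for all $z\in D$ and all $e$ at once.*

*Proof.* The function $K_e(y)$ is $C\mu^{-1}$-Lipschitz in $y$, and also in $e$ by (3.6). Since $|\nu|(\mathbb R^d)\le Cn$, the net argument applies to $\chi_e(z)$ and to the left side of (3.8) with $t=0$. So we may fix all parameters.

(i) Apply (2.2) and Lemma 4. For $d=1$, use instead $\|K_e\|_2^2\le\|K_e\|_1\|K_e\|_\infty\le C/\mu$. In that case $|e-e'|\in\{0,2\}$, so the third bound follows from the first.

(ii) Put $b(w)=e\cdot(z-w)$ and $v(w)=\chi_e(z)-\chi_e(w)+t(w)$. By (i), $|v|\le\tau:=C\lambda$ on $B(z,1)$, so
$$0\le\Phi(b+v)-\Phi(b)-\Phi'(b)v\le\tau\,\Theta_\tau(b).$$
By (3.1) and (2.2), it is likely that $\int J(z-w)\Theta_\tau(b)\,d\mathfrak m\le C\lambda$. Up to $O(\lambda^2)$, the left side of (3.8) therefore equals
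$$1+a_e*\nu(z)+L_e\chi_e(z)+\int k_e(z-w)t(w)\,\mathfrak m(dw)+Q,$$
where
$$Q=\int k_e(z-w)\big(\chi_e(z)-\chi_e(w)\big)\,\nu(dw).$$
By (3.7), the second and third terms sum to $-\mu\chi_e(z)=O(\lambda^2)$. By (2.2), replacing $\mathfrak m$ with $dw$ in the fourth term costs $O(\lambda^2)$.

Finally, $Q=(\nu\otimes\nu)(h)$ with
$$h(w,w')=k_e(z-w)\big(K_e(w-w')-K_e(z-w')\big).$$
By (3.2), $\|h\|_2+[h]\le C$. So (2.4) bounds the off-diagonal terms by $C\lambda^2$. The diagonal terms total at most $(C/N)\sum_i|\nu_i|(B(z,1))\le C/N\le C\lambda^2$. ∎

Until the end of Section 5 we work on the likely event where (2.3), Proposition 5(i), and (3.8) with $t=0$ hold for all parameters. This event does not depend on $\Gamma$, and the remaining arguments for Theorem 1 are deterministic.

For $q\in\mathbb R^d$ put $\chi_q=|q|\chi_{q/|q|}$, with $\chi_0=0$. Then on $D$,
$$|\chi_q|\le C|q|,\qquad|\chi_q-\chi_{q'}|\le C\big(|q-q'|+\lambda^2|q|\big).\tag{3.9}$$
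For a $C^1$ function $\psi$, define the corrected test function
$$\psi^\sharp(x)=\psi(x)+\varepsilon\,\chi_{\nabla\psi(x)}(x/\varepsilon).$$

**Lemma 6 (corrected consistency).** *Let $x\in\mathcal X$, $q=\nabla\psi(x)$ and $\omega=\sup_{B(x,\varepsilon)}|\nabla\psi-q|$. Then*
$$\mathcal H\psi^\sharp(x)-|q|\le C\big(\omega+(\varepsilon+\lambda^2)|q|\big).$$
*If $B(x,\varepsilon)\subset\Omega$, the same bound holds for the absolute value of the left side.*

*Proof.* Let $y\in\mathcal X\cap B(x,\varepsilon)$, $z=x/\varepsilon$ and $w=y/\varepsilon$. By (3.9),
$$\frac{\psi^\sharp(x)-\psi^\sharp(y)}\varepsilon=q\cdot(z-w)+\chi_q(z)-\chi_q(w)+O(\omega+\lambda^2|q|).$$
Since $\rho(y)/\rho(x)=1+O(\varepsilon)$, the number $\mathcal H\psi^\sharp(x)$ is $1+O(\varepsilon)$ times the $L^p$ norm of the positive part of this expression, for the measure $J(z-w)\,\mathfrak m|_D(dw)$. This measure has bounded mass. It is at most $J(z-w)\,\mathfrak m(dw)$, with equality if $B(x,\varepsilon)\subset\Omega$. Minkowski's inequality and (3.8) give both claims. ∎

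## 4. The lower bound in Theorem 1

Recall that $\delta=\varepsilon^{2/3}$, so $\varepsilon/\delta=\sqrt\delta$. Define $U=d_g(\Pi(\cdot),\Gamma)$ near $\overline\Omega$. Choose $\zeta\in C_c^\infty(B(0,1))$ with $\int\zeta^2=1$, and set
$$\zeta_x(y)=\delta^{-d/2}\zeta\Big(\frac{x-y}\delta\Big),\qquad\psi(x)=\int\zeta_x^2\,U .$$

Fix $x\in\mathcal X$. Projecting segments by $\Pi$ shows that $|\nabla U|\le G:=g(x)+C\delta$ a.e. in $B(x,2\delta)$. Let $q=\nabla\psi(x)=\int\zeta_x^2\nabla U$, and consider the variance
$$s^2=\int\zeta_x^2\,|\nabla U-q|^2\le G^2-|q|^2 .$$
This inequality gives $|q|\le G-s^2/(2G)$.

For $|x'-x|\le\varepsilon$ we have $\|\zeta_{x'}-\zeta_x\|_2\le C\sqrt\delta$ and
$$\nabla\psi(x')-q=\int\Big(2\zeta_x(\zeta_{x'}-\zeta_x)+(\zeta_{x'}-\zeta_x)^2\Big)(\nabla U-q).$$
By Cauchy–Schwarz, $\omega\le C\sqrt\delta\,s+C\delta$. Lemma 6 now gives
$$\mathcal H\psi^\sharp(x)\le G-\frac{s^2}{2G}+C\sqrt\delta\,s+C(\delta+\lambda^2)\le g(x)\big(1+C'(\delta+\lambda^2)\big).$$

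Apply (2.1) to $\psi^\sharp/(1+C'(\delta+\lambda^2))$. Since $|\psi^\sharp-U|\le C\delta$ on $\mathcal X$ and $U$ is bounded, we obtain $u_\Gamma\ge d_g(\cdot,\Gamma)-C(\delta+\lambda^2)$. ∎

## 5. The upper bound in Theorem 1

Write $u=u_\Gamma$. Since $u\ge0$, we have $\mathcal Au=0$ on $\Gamma$. Hence $\mathcal Hu\le g$ on all of $\mathcal X$. For $y\in\overline\Omega$ let
$$u^*(y)=\max\{u(x):x\in\mathcal X\cap B(y,r\varepsilon)\}.$$

**Step 1: coarse bounds.** Suppose $|y-y'|\le r\varepsilon$ and $x\in\mathcal X\cap B(y',r\varepsilon)$. The ball $B(y,r\varepsilon)$ contains at least $cN$ vertices, all within $3r\varepsilon$ of $x$. Hence $c\,\Phi((u(x)-u^*(y))/\varepsilon)\le f(x)$, and so $u^*(y')\le u^*(y)+C\varepsilon$. Chaining along curves gives a constant $\Lambda$ with
$$|u^*(y)-u^*(y')|\le\Lambda(|y-y'|+\varepsilon)\qquad(y,y'\in\overline\Omega).\tag{5.1}$$

If $y\in\Gamma$, keeping only the neighbours in $\Gamma\cap B(y,r\varepsilon)$ gives in the same way $u^*(y)\le C\varepsilon(N/m(\Gamma))^{1/p}$. Since $u\le u^*$ on $\mathcal X$, it remains to prove
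$$u^*(y')\le u^*(y)+d_g(y,y')+C(\delta+\lambda^2)\qquad(y,y'\in\overline\Omega).\tag{5.2}$$

**Step 2: a well of width $\delta$.** Let $M=\Lambda+\max g+1$, and let $\kappa\le1/(2M)$ be a small positive constant to be fixed later. In this section $C$ and $c$ do not depend on $\kappa$, while $C_\kappa$ may.

Set $v(t)=\sqrt\delta\,\tan(\kappa t/\delta)$ up to the point $t_*<\pi\delta/(2\kappa)$ where $v=M$, and set $v=M$ afterwards. Let $V(z)=\int_0^{|z|}v$, a $C^{1,1}$ function on $\mathbb R^d$.

On $[0,t_*)$ the function $v$ is convex and $\varepsilon v'=\kappa(\delta+v^2)$. The eigenvalues of $D^2V$ are $v'(|z|)$ and $v(|z|)/|z|$, so $\varepsilon|D^2V|\le\kappa(\delta+|\nabla V|^2)$ a.e. Also, $\log(\delta+v^2)$ has Lipschitz constant at most $2\kappa M/\varepsilon\le1/\varepsilon$. Consequently
$$|\nabla V(z')-\nabla V(z)|\le15\kappa\big(\delta+|\nabla V(z)|^2\big)\qquad\text{if }|z-z'|\le2\varepsilon.\tag{5.3}$$

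Let $\gamma:[0,S]\to\overline\Omega$ be the curve from $y$ to $y'$ given by Lemma 3. Define
$$P(s)=g(\gamma(s))\gamma'(s),\qquad\tilde\gamma(s)=\gamma(s)+\frac{2\delta}\kappa\,\mathbf n(\gamma(s)),$$
$$\psi_s(x)=P(s)\cdot(x-\tilde\gamma(s))+V(x-\tilde\gamma(s)),\qquad W(s)=\max_{\mathcal X}\,(u-\psi_s^\sharp).$$
Then $P$ is $C$-Lipschitz, $|\nabla\psi_s|\le2M$ and $|\psi_s^\sharp-\psi_s|\le C\varepsilon$. For small $\varepsilon$ we also have $B(\tilde\gamma(s),2\delta/\kappa)\subset\Omega$.

**Step 3: the maximum is attained in the well.** Let $x$ attain $W(s)$, and put $z=x-\tilde\gamma(s)$. Suppose $|z|>t_*$. Let $x'=\tilde\gamma(s)+t_*z/|z|\in\Omega$, and let $x''$ be a vertex attaining $u^*(x')$. Maximality of $x$ and (5.1) give
$$(M-\max g)(|z|-t_*)-C\varepsilon\le\psi_s^\sharp(x)-\psi_s^\sharp(x'')\le u(x)-u(x'')\le\Lambda(|z|-t_*+\varepsilon).$$
So in all cases $|z|\le t_*+C\varepsilon$. For small $\varepsilon$, it follows that $B(x,\varepsilon)\subset\Omega$ and $|x-\gamma(s)|\le C_\kappa\delta$.

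Both $x$ and a vertex attaining $u^*(\gamma(s))$ thus lie where $|\psi_s^\sharp|\le C_\kappa\delta$. With (5.1), this gives
$$|W(s)-u^*(\gamma(s))|\le C_\kappa\delta.\tag{5.4}$$

**Step 4: moving the well.** Let $s\ge\varepsilon$, keep $x$ and $z$ as in Step 3, and put $b=\nabla V(z)$. Since $x$ is a maximum point,
$$\mathcal H\psi_s^\sharp(x)\le\mathcal Hu(x)\le g(x)\le|P(s)|+C_\kappa\delta.$$
By Lemma 6 and (5.3),
$$|P(s)+b|-|P(s)|\le C\kappa|b|^2+C_\kappa(\delta+\lambda^2).$$
Multiply by $|P(s)+b|+|P(s)|\le3M$. The left side becomes $2P(s)\cdot b+|b|^2$. So for small $\kappa$,
$$\gamma'(s)\cdot b\le-c|b|^2+C_\kappa(\delta+\lambda^2).\tag{5.5}$$

Let $\Delta=\tilde\gamma(s)-\tilde\gamma(s-\varepsilon)$. Then $|\Delta-\varepsilon\gamma'(s)|\le C_\kappa\varepsilon\delta$, so $|\Delta|\le2\varepsilon$. We have
$$\psi_{s-\varepsilon}(x)=P(s-\varepsilon)\cdot(z+\Delta)+V(z+\Delta).$$
Using (5.3) and $|z|\le C_\kappa\delta$, we get
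$$\psi_{s-\varepsilon}(x)-\psi_s(x)\le\varepsilon\big(g(\gamma(s))+\gamma'(s)\cdot b+C\kappa|b|^2+C_\kappa\delta\big),$$
$$|\nabla\psi_{s-\varepsilon}(x)-\nabla\psi_s(x)|\le C\kappa|b|^2+C\delta.$$
By (3.9), the second inequality controls the change in the corrector. Together with (5.5), these bounds give
$$W(s)-W(s-\varepsilon)\le\psi^\sharp_{s-\varepsilon}(x)-\psi^\sharp_s(x)\le\varepsilon\big(g(\gamma(s))+(C\kappa-c)|b|^2+C_\kappa(\delta+\lambda^2)\big).$$

Fix $\kappa$ so that $C\kappa\le c$, and sum over $s=S,S-\varepsilon,\dots$ while $s\ge\varepsilon$. The Riemann sum of $g(\gamma(s))$ is $d_g(y,y')+O(\varepsilon)$. Now (5.4) and (5.1) give (5.2). This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Take $e=e_1$ and drop it from the notation. Suppose that $0<\theta<1$ and that $\psi:\mathcal X\to\mathbb R$ satisfies
$$\mathcal A\psi\le(1-\theta)f\ \text{ on }\mathcal X,\qquad|\psi(x)-x_1|\le C\varepsilon\ \text{ when }\operatorname{dist}(x,I)\le\varepsilon.\tag{6.1}$$
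Apply (2.1) to $(1+\theta/p)\psi$, and evaluate at a vertex $x\in B(e_1/2,\varepsilon)$. There $d_g(x,\Gamma)\le\frac12+C\varepsilon$, so $E_\Gamma\ge c\theta-C\varepsilon$. For (a) and (b) it therefore suffices to establish (6.1) with $\theta=c\delta$ and $\theta=c/N$, respectively.

### Part (a)

Let $\phi(s)=\sqrt{1+s^2}$. Take $\lambda=\alpha\sqrt\delta$ with a small constant $\alpha$, and set
$$\psi(x)=x_1+\alpha\varepsilon\,\phi(x_2/\delta)+\varepsilon\chi(x/\varepsilon).$$
Apply (3.8) at $z=x/\varepsilon$ with
$$t(z-y)=\alpha\big(\phi(s)-\phi(s-\sqrt\delta\,y_2)\big),\qquad s=x_2/\delta.$$
The net argument makes the result uniform in $z$. The kernel $k$ is even in $y_2$, the function $\phi$ is convex, and $\phi''\ge c$ on $[-2,2]$. Hence it is likely that
$$\mathcal A\psi(x)\le1-c\alpha\delta\,\mathbf 1_{\{|x_2|\le\delta\}}+C\alpha^2\delta\qquad(x\in\mathcal X),$$
with $c,C$ independent of $\alpha$. On the other hand, $f\ge1+\delta\,\mathbf 1_{\{|x_2|>\delta\}}$. Fixing $\alpha$ small gives (6.1) with $\theta=c\delta$. The hypothesis on $N$ makes $N\lambda^2$ a large multiple of $\log n$. ∎

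### Part (b)

We expand one order further and compute the bias. Take $\lambda^2=C_1(\log n)/N$ with $C_1$ a large constant, and now take $\mu=\lambda^2$. Put
$$j(y)=J(y)\Phi''(y_1),\qquad F_y=K-K(\cdot-y),$$
$$\beta_1=\int kK,\qquad\beta_2=\frac12\int j(y)\|F_y\|_2^2\,dy.$$

**Step 1: a kernel with $\beta_1\ge\beta_2+1$ for all $\mu\le1$.** Let $J_0$ be a normalized admissible kernel that is smooth and constant near $0$. For $0<s,\tau\le\frac12$, the kernel
$$J=(1-\tau s)J_0+\tau s^{1-p-d}J_0(\cdot/s)$$
is again admissible and normalized. Its second term contributes
$$\tau s^{1-d}a_0(\cdot/s),\qquad\tau s^{-d}k_0(\cdot/s),\qquad\tau s^{-1-d}j_0(\cdot/s)$$
to $a$, $k$ and $j$, respectively. Since $k\ge k_0/2$ and $\bar k\le2\bar k_0$, the bounds (3.5) are uniform in $s,\tau$. So are the $L^2$ bounds in (3.2).

From $K\ge a/(1+\bar k)$ we get $\beta_1\ge c\tau^2s^{1-d}$. From (3.2),
$$\|F_y\|_2^2\le C\min\big\{1+\tau^2s^{2-d},\ |y|^2(1+\tau^2s^{-d})\big\}\qquad(|y|\le1).$$
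Use the first bound on the first part of $j$ and the second bound on the second part. This gives
$$\beta_2\le C\big(1+\tau^2s^{2-d}+\tau^3s^{1-d}\big).$$
Since $d\ge2$, choosing $\tau$ small and then $s$ small gives $\beta_1\ge\beta_2+1$.

Fix this kernel. Below, $o(\cdot)$ refers to $n\to\infty$, uniformly over the range of $N$ in (b).

**Step 2: the quadratic residual.** For given $z$, write $\Delta\chi(w)=\chi(z)-\chi(w)=-F_{z-w}*\nu(z)$. Define
$$R(z)=\int k(z-w)\,\Delta\chi(w)\,\nu(dw)+\frac12\int j(z-w)\,\Delta\chi(w)^2\,dw.$$
Then $R(z)=\iint h(z-w,z-w')\,\nu(dw)\,\nu(dw')$, where
$$h(y,y')=-k(y)F_y(y')+\frac12\int j(v)F_v(y)F_v(y')\,dv.$$
The function $K$ is continuous and supported in $\{y_1\ge0\}$, so $K(0)=0$. Therefore
$$h(y,y)=-k(y)K(y)+\frac12\int j(v)F_v(y)^2\,dv.\tag{6.2}$$

Call a kernel $H$ *tame* if $\|H\|_2+[H]+\int|H(w,w)|\,dw\le C$, and the $L^1$ norms of $H$ and of its sections are at most $C\mu^{-2}$. Lemma 4, applied to $a$ and $\nabla a$, gives
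$$\|K\|_\infty+\|\nabla K\|_\infty+\|\nabla K\|_2\le C.$$
Also $\|K\|_1+\|\nabla K\|_1\le C/\mu$. Hence $h$ and $(\nabla_y+\nabla_{y'})h$ are tame. So are averages of their translates along the diagonal.

For tame $H$,
$$\sum_i(\nu_i\otimes\nu_i)(H)=\frac1{N^2}\sum_iH(Z_i,Z_i)-\frac1{nN}\sum_i\int_D\big(H(Z_i,w)+H(w,Z_i)\big)\,dw+\frac1n\iint_{D^2}H.$$
By (2.2), it is likely that the first term is $N^{-1}\big(\int_DH(w,w)\,dw+O(\lambda)\big)$ and that the others are $O(1/(n\mu^2))$. Here $1/(n\mu^2)\le N\varepsilon^d\le\varepsilon^{1/2}/N$. Combining this with (2.4) and $\lambda^3=o(1/N)$, it is likely that
$$(\nu\otimes\nu)(H)=\frac1N\int_DH(w,w)\,dw+O(\lambda^2\|H\|_2)+o(1/N).\tag{6.3}$$

Let $T=\lceil(\log n)^5\rceil$. Since $p\ge3$, the functions $\nabla a$, $\nabla k$ and $j$ are Lipschitz, so the net argument applies to $\nabla R$ and $\nabla\chi$. By (6.3), (2.2) and (3.3), it is likely that everywhere within distance $T+1$ of $D$,
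$$|R|+|\nabla R|\le C\lambda^2,\qquad|\nabla\chi|\le C\lambda,\qquad|\chi|\le C\lambda^{1/2}.\tag{6.4}$$

**Step 3: averaging the residual.** Let $k_1=k/\bar k$, and define
$$\varpi=\frac1T\sum_{i=1}^Tk_1^{*i},\qquad\tilde\chi=-\frac1{\bar k}\sum_{i=0}^{T-1}\Big(1-\frac iT\Big)k_1^{*i}*R.$$
Telescoping gives $R+L\tilde\chi=\varpi*R$. The probability density $\varpi$ is supported in $\overline{B(0,T)}$. By (3.4) it is at most $C/T$, so $\|\varpi\|_2\le CT^{-1/2}$.

The function $\varpi*R$ is the quadratic form with $h$ replaced by
$$\bar h(y,y')=\int\varpi(v)\,h(y-v,y'-v)\,dv.$$
We claim that $\|\bar h\|_2\le CT^{-1/4}$. For any $H\in L^2$, put $c_H(v)=\langle H,H(\cdot+v,\cdot+v)\rangle$. Its average $\bar H$ satisfies
$$\|\bar H\|_2^2=\iint\varpi(v)\varpi(v')\,c_H(v-v')\,dv\,dv'\le\|\varpi\|_2\|c_H\|_2.$$
For the first term of $h$, the function $c_H$ is bounded and supported in $\overline{B(0,2)}$. For $H=F_v\otimes F_v$ with $|v|\le1$, it is the square of the autocorrelation of $F_v$. By Hausdorff–Young, $\|c_H\|_2$ is then bounded if $\int|\widehat F_v|^{8/3}$ is bounded. By (3.5), integrating first in $\xi_1$,
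$$\int|\widehat F_v|^{8/3}\le C+C\int_{|\xi|\le1}\Big(\frac{|\xi'|}{|\xi_1|+|\xi'|^2}\Big)^{8/3}d\xi\le C+C\int_{|\xi'|\le1}|\xi'|^{-2/3}\,d\xi'\le C.$$
Minkowski's inequality proves the claim. Thus $\lambda^2\|\bar h\|_2=o(1/N)$.

In (6.2), the first term is supported in the unit ball and has integral $-\beta_1$. The second is nonnegative and has integral $\beta_2$. By (6.3) and the net argument, it is therefore likely that
$$\varpi*R(z)\le\frac{\beta_2-\beta_1+o(1)}N\qquad\text{whenever }B(z,T+1)\subset D.\tag{6.5}$$

**Step 4: the subsolution.** Let $\psi(x)=x_1+\varepsilon(\chi+\tilde\chi)(x/\varepsilon)$. By (6.4), we have $|\tilde\chi|+|\nabla\tilde\chi|\le CT\lambda^2\le\lambda$ within distance $1$ of $D$. Expand $\Phi$ to second order and use (3.7). At $z=x/\varepsilon$ this gives
$$\mathcal A\psi(x)\le1-\mu\chi(z)+R(z)+L\tilde\chi(z)+\nu(G_z)+CT\lambda^3,$$
where
$$G_z(w)=k(z-w)\big(\tilde\chi(z)-\tilde\chi(w)\big)+\tfrac12j(z-w)\,\Delta\chi(w)^2.$$

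The function $G_z$ vanishes outside $B(z,1)$ and is $CT\lambda^2$-Lipschitz. Partition space into cubes of side $l=\lambda^{1/(d+1)}$. By (2.2), it is likely that $|\nu(Q)|\le2\lambda$ for every cube $Q$. Approximating $G_z$ by a constant on each cube and using (2.3), we get
$$|\nu(G_z)|\le CT\lambda^2(l+\lambda l^{-d})\le CT\lambda^{2+1/(d+1)}.$$
This is $o(1/N)$ when $N\ge(\log n)^C$ with $C$ large. The same holds for $T\lambda^3$ and for $\mu|\chi|\le C\lambda^{5/2}$. Hence
$$\mathcal A\psi(x)\le1+\varpi*R(z)+o(1/N).$$

By (6.5) and Step 1, $\mathcal A\psi\le1-1/(2N)$ at distance at least $(T+1)\varepsilon$ from $\partial\Omega$. The remaining layer has width $o(1)$. There $\mathcal A\psi\le1+o(1)$ by (6.4), while $f\ge1+c$. So (6.1) holds with $\theta=1/(2N)$. ∎

### Part (c)

Let $x$ minimize $u_\Gamma$ over $\mathcal X\setminus\Gamma$. Only vertices of $\Gamma$ contribute to $\mathcal Au_\Gamma(x)$, so
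$$1\le f(x)\le J(0)\,\frac{\#\Gamma}N\Big(\frac{u_\Gamma(x)}\varepsilon\Big)^p.$$
Thus $u_\Gamma\ge c\,\varepsilon(N/\#\Gamma)^{1/p}$ outside $\Gamma$. By (2.3) there is a vertex in $B(2\varepsilon e_1,\varepsilon)$. It lies outside $\Gamma$, and its $d_g$-distance to $\Gamma$ is at most $C\varepsilon$. ∎

## References

- **[AV]** S. Armstrong, R. Venkatraman, *Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds*, arXiv:2312.08149.
- **[BCR]** L. Bungert, J. Calder, T. Roith, *Ratio convergence rates for Euclidean first-passage percolation: applications to the graph infinity Laplacian*, arXiv:2210.09023.
- **[CD]** L.-P. Chaintron, S. Daudin, *Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton–Jacobi equations*, arXiv:2506.13255.
- **[CE]** J. Calder, M. Ettehad, *Hamilton–Jacobi equations on graphs with applications to semi-supervised learning and data depth*, J. Mach. Learn. Res. 23 (2022). Numbering follows arXiv:2202.08789.
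- **[CG]** M. Cirant, A. Goffi, *Convergence rates for the vanishing viscosity approximation of Hamilton–Jacobi equations: the convex case*, arXiv:2502.15495.
- **[CI]** I. Capuzzo-Dolcetta, H. Ishii, *On the rate of convergence in homogenization of Hamilton–Jacobi equations*, Indiana Univ. Math. J. 50 (2001).
- **[DM]** V. H. de la Peña, S. J. Montgomery-Smith, *Decoupling inequalities for the tail probabilities of multivariate U-statistics*, Ann. Probab. 23 (1995).
- **[E]** L. C. Evans, *The perturbed test function method for viscosity solutions of nonlinear PDE*, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).
- **[F]** H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959).
- **[FFNZ]** J. Fadili, N. Forcadel, T. T. Nguyen, R. Zantout, *Limits and consistency of non-local and graph approximations to the Eikonal equation*, arXiv:2105.01977.
- **[GLZ]** E. Giné, R. Latała, J. Zinn, *Exponential and moment inequalities for U-statistics*, High Dimensional Probability II, Birkhäuser, 2000.
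- **[HT]** Y. Han, S. N. T. Tu, *Remarks on the vanishing viscosity process of state-constraint Hamilton–Jacobi equations*, arXiv:2107.09860.
- **[K]** N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients*, Probab. Theory Related Fields 117 (2000).
- **[LL]** J.-M. Lasry, P.-L. Lions, *Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints*, Math. Ann. 283 (1989).
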